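\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cov}{\operatorname{Cov}}

\begin{document}
\title{Non-Central Limit Theorems and Simultaneous Inference\\ for High-Dimensional Long-Range Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under strong temporal dependence, sums of nonlinear functions of a Gaussian process have non-Gaussian limits, the Hermite laws. We prove that this classical theorem remains valid, uniformly over rectangles, when the number $p$ of sums grows like $\exp(n^{\alpha})$. The coordinates may have different memory parameters and Hermite ranks, some may have Gaussian limits, and their mutual dependence is unrestricted. The main new tool is an anti-concentration inequality for maxima of Hermite variables of any order, with a constant that is polylogarithmic in $p$. We also construct block bootstrap confidence intervals that are simultaneously valid without knowledge of the memory parameters, the ranks or the type of limit. In particular, we obtain simultaneous inference for large covariance matrices in the Rosenblatt regime.
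\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{et} $\epsilon_t$, $t\in\mathbb Z$, be independent standard Gaussian vectors in $\R^d$. We observe $Y_1,\dots,Y_n\in\R^p$ with coordinates
\begin{equation}\label{eq:model}
Y_{i,j}=\mu_j+G_j(X_{i,j}),\qquad X_{i,j}=\sum_{t=0}^\infty A_{t,j}\epsilon_{i-t}\in\R^{r_j}.
\end{equation}
Here $X_{i,j}$ is standardized to have identity covariance, $r_j\le r$ is bounded, and $\E G_j(X_{i,j})=0$. Both $p$ and $d$ may be far larger than $n$. Examples of $\mu_j$ are means, covariances, values of distribution functions and quadrant correlations.

Suppose that $A_{t,j}$ decays like $t^{-\beta_j}$ and that $G_j$ has Hermite rank $q_j$. Put
\begin{equation}\label{eq:T}
H_j=\max\{1/2,\;1-q_j(\beta_j-1/2)\},\qquad T_{n,j}=n^{-H_j}\sum_{i=1}^n(Y_{i,j}-\mu_j).
\end{equation}
If $q_j(2\beta_j-1)>1$, then $T_{n,j}$ is asymptotically Gaussian \cite{BM}. If $q_j(2\beta_j-1)<1$, its limit is a Hermite variable of order $q_j$, which is not Gaussian when $q_j\ge2$ \cite{Ros,DM,Taq}. Write $Z\in\R^p$ for the joint limit, defined in \eqref{eq:Z} below. Simultaneous inference requires control of
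\begin{equation}\label{eq:rho}
\rho(n)=\sup_{A}\big|\P(T_n\in A)-\P(Z\in A)\big|,
\end{equation}
where $A$ ranges over the closed rectangles of $\R^p$, bounded or not. We ask whether $\rho(n)\to0$ when $p$ is exponentially large and $Z$ is not Gaussian.

For fixed $p$ the theory is mature. Functions of Gaussian vectors were treated in \cite{Arc}, and joint limits with both Gaussian and Hermite components in \cite{BT13,NNP}. Univariate rates of non-central convergence were obtained in \cite{BN,ALOV}. For large $p$, the theory initiated in \cite{CCK13,CCK17} was extended to weakly dependent series in \cite{ZW}, to Wiener functionals in \cite{Koi}, and to the Breuer--Major regime in \cite{BK}. The work closest to ours is that of Zhai, Kolar and Wu \cite{ZKW}, who handle sample covariances of long-memory series with $\beta>3/4$ and $\log p$ a power of $n$; see also \cite{ZZW}. All these high-dimensional results have Gaussian limits. The simulations in \cite{ZKW,ZZW} show their procedures breaking down at $\beta=0.55$. We know of no non-central limit theorem over rectangles that lets $p$ grow faster than a power of $n$.

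The obstacle is anti-concentration. To pass from smooth test functions to rectangles, one must show that $\max_j(Z_j-u_j)$ is unlikely to fall in a given interval of length $\eta$. For Gaussian $Z$, Nazarov's inequality \cite{Naz,CCK17} bounds this probability by $C\eta\sqrt{\log p}$. For Gaussian polynomials of degree $q$, the Carbery--Wright inequality \cite{CW} and a union bound give only $Cp\eta^{1/q}$. Information on the marginals alone cannot remove the factor $p$ \cite{CMU}. Nor is it enough to lie in a fixed Wiener chaos. For independent standard normal $g_j$, the variables $1-g_j^2$ have variance $2$, yet their maximum is within $O_{\P}(p^{-2})$ of $1$.

We answer the question in three steps. Theorem \ref{thm:anti} gives a Nazarov-type inequality for vectors of Hermite variables. Theorem \ref{thm:limit} shows that $\rho(n)\le C\log^a(pn)/n^b$. Theorem \ref{thm:boot} shows that a studentized block bootstrap estimates the law of the maximum under the same conditions. Block sampling under long memory goes back to \cite{HJL}, and was developed for a single statistic in \cite{ZHWW,BT17,BW}. The idea of estimating an unknown normalization from two block lengths is taken from \cite{HJL,ZHWW}.

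Our argument is built on the central idea of \cite{ZKW}. A long-memory functional cannot be truncated directly at a short lag, but its martingale approximation can. After that truncation, conditioning on part of the noise leaves independent blocks. The conditioning device originates in \cite{BLW}, and the martingale projections in \cite{HH,Wu03,Wu07}. In \cite{ZKW} one conditions on the innovations at block boundaries. We condition instead on the \emph{block sums} of the innovations. These sums almost determine the Hermite coordinates and almost miss the nonlinear part of the Gaussian ones, so the two kinds of limit can be treated together.

Conditioning on successive blocks of noise also drives the anti-concentration proof, where it yields an exponential lower-tail bound for the Malliavin derivative. Splitting a Hermite process into such blocks was used for path oscillations in \cite{Aya}, and non-degeneracy of its derivative was used for absolute continuity in \cite{LNNT}. Our integration by parts for the maximum is in the spirit of \cite{Naz,NV}.

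\subsection{Organization of the Paper}
Section \ref{sec:overview} lists the assumptions and results. Sections \ref{sec:anti}, \ref{sec:limit} and \ref{sec:boot} prove the three theorems in turn. Standard facts and the proofs of the lemmas are in the appendices.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $|\cdot|_\infty$ for its largest absolute entry, and $\|U\|_k=(\E|U|^k)^{1/k}$. Inequalities between vectors are coordinatewise. The positive constants $C,c,a,b$ may change between occurrences. They depend only on $r$ and on the constants $\delta,\nu,q_0,C_0,c_0$ below, and in the bootstrap results also on $\phi$. Throughout, $n\ge2$. The symbol $\Psi(p,n)$ denotes a quantity of the form
\[
\Psi(p,n)=C\log^a(pn)/n^b .
\]
We write
\[
U\preceq\lambda\quad\text{if}\quad \|U\|_k\le Ck^a\lambda\ \text{ for all }k\ge2 .
\]

We realize $\epsilon_i=W(i)-W(i-1)$ for a two-sided Brownian motion $W$ in $\R^d$. Let $\cF_s$ be generated by the increments of $W$ up to time $s$, and let $\cP_s=\E[\cdot\mid\cF_s]-\E[\cdot\mid\cF_{s-1}]$. We write $I_\ell$ for the multiple Wiener integral over $\mathfrak H=L^2(\R;\R^d)$, $\D$ for the Malliavin derivative, and $\mathcal L$ for the Ornstein--Uhlenbeck generator. The index $j$ is dropped when only one coordinate is involved.

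\section{Overview}\label{sec:overview}
Set $A_t=0$ for $t<0$ and $f_i(x)=A_{i-\lceil x\rceil}^\top$. Since $X_i$ has identity covariance, $y\mapsto f_i(\cdot)y$ is an isometry from $\R^{r_j}$ into $\mathfrak H$. The Hermite expansion of a square integrable function $R$ reads
\begin{equation}\label{eq:hermite}
R(X_i)=\sum_{\ell\ge0}I_\ell\big(f_i^{\otimes\ell}J_\ell\big),\qquad \E R(X_i)^2=\sum_{\ell\geq0}\ell!\,|J_\ell|^2,
\end{equation}
with symmetric tensors $J_\ell\in(\R^{r_j})^{\otimes \ell}$. We write $J_{\ell,j}$ for the coefficients of $G_j$.

\subsection{Technical Conditions}
Fix $\delta\in(0,1/4]$. The first condition bounds the coefficients and the tails.

\begin{condition}\label{c:1}
For every $j$ there are $\beta_j\in[1/2+\delta,2]$ and $q_j\in\{1,\dots,q_0\}$ such that $|A_{t,j}|\le C_0(t+1)^{-\beta_j}$ for $t\ge 0$, $J_{\ell,j}=0$ for $\ell<q_j$, and $\|G_j(X_{0,j})\|_k\le C_0k^\nu$ for $k\ge2$.
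\end{condition}

Coefficients that decay faster are covered by $\beta_j=2$. The second condition keeps each coordinate non-degenerate and away from the phase transition.

\begin{condition}\label{c:2}
Every coordinate $j$ is of one of two types.

(N) $q_j(2\beta_j-1)\le1-\delta$. There is a matrix $B_j$ with $|A_{t,j}-(t+1)^{-\beta_j}B_j|\le C_0(t+1)^{-\beta_j-\delta}$, and the tensor $\tau_j=(B_j^\top)^{\otimes q_j}J_{q_j,j}$ satisfies $|\tau_j|\ge c_0$.

(C) $q_j(2\beta_j-1)\ge1+\delta$ and $\sum_{h\in\mathbb Z}\cov(Y_{0,j},Y_{h,j})\ge c_0$. Moreover $\|G_j(\xi)-G_j(\xi')\|_2\le C_0\vartheta^\delta$ whenever $\xi,\xi'$ are jointly Gaussian and standard with $\cov(\xi,\xi')=(1-\vartheta)\mathrm{Id}$, $0<\vartheta<1$.
\end{condition}

In type (N), $G_j$ needs no regularity beyond measurability. The continuity required in type (C) holds for polynomials, Lipschitz functions and indicators of quadrants.

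We now define the limit. For $j$ of type (N), put
\[
\cZ_j(t)=I_{q_j}(\tau_jK_{t,j}),\qquad K_{t,j}(x_1,\dots,x_{q_j})=\int_0^t\prod_{\ell=1}^{q_j}(s-x_\ell)_+^{-\beta_j}\,ds .
\]
For $j$ of type (C), put $R_j(x)=G_j(x)-\langle J_{1,j},x\rangle$ and $\cZ_j(t)=\langle w_j,W(t)\rangle$, where $w_j=\sum_tA_{t,j}^\top J_{1,j}$. Thus $w_j=0$ if $q_j\ge2$. Let
\[
\Gamma_{jj'}=\sum_{h\in\mathbb Z}\cov\big(R_j(X_{0,j}),R_{j'}(X_{h,j'})\big)
\]
if $j,j'$ are both of type (C), and $\Gamma_{jj'}=0$ otherwise. With $N\sim N(0,\Gamma)$ independent of $W$, define
\begin{equation}\label{eq:Z}
Z=\cZ(1)+N,\qquad \sigma_j^2=\E Z_j^2 .
\end{equation}
In type (N), $\sigma^2=q!\,|\tau|^2\,\mathrm{Beta}(1-\beta,2\beta-1)^q/(H(2H-1))$. In type (C), $\sigma^2$ is the long-run variance of $Y_i$, which is bounded by Lemma \ref{lm:mart}(c). In both cases $c\le\sigma_j\le C$.

\subsection{Main Results}
Let $\bar H=\max_jH_j$. Let $\bar q$ be the largest $q_j$ of type (N), or $1$ if there is none.

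\begin{theorem}[Anti-concentration]\label{thm:anti}
Under Conditions \ref{c:1} and \ref{c:2}, for all $u\in\R^p$ and $0<\eta\le1$,
\[
\P\Big(0\le\max_j(Z_j-u_j)\le\eta\Big)\le C\eta\,\log^{\bar q/2}(2p)\,\log^{2\bar H-1}(2p/\eta).
\]
The same bound holds for the $2p$-dimensional vector $(Z,-Z)$.
\end{theorem}

When all coordinates are of type (C), this is the order $\eta\sqrt{\log p}$ of Nazarov's inequality.

\begin{theorem}[Limit theorem over rectangles]\label{thm:limit}
Under Conditions \ref{c:1} and \ref{c:2}, $\rho(n)\le\Psi(p,n)$. If all coordinates are of type (N), one may take $b=\delta/4$. In particular, $\rho(n)\to0$ when $\log p=o(n^{b/a})$.
\end{theorem}

The limit $Z$ and the exponents $H_j$ are unknown in practice. Fix $\phi\in(0,1)$, let $l=\lceil n^\phi\rceil$, and assume $n\ge4l$. With $\bar Y_j=n^{-1}\sum_{i=1}^nY_{i,j}$, define
\[
\hat S_{i,l,j}=\sum_{t=i+1}^{i+l}(Y_{t,j}-\bar Y_j),\qquad
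\hat s_{l,j}^2=\frac1{n-l+1}\sum_{i=0}^{n-l}\hat S_{i,l,j}^2 .
\]
Define $\hat s_{2l,j}$ in the same way, and set
\[
\hat H_j=\log_2\frac{\hat s_{2l,j}}{\hat s_{l,j}},\qquad
\hat\omega_j=\hat s_{l,j}\Big(\frac nl\Big)^{\hat H_j},\qquad
\hat F(u)=\frac1{n-l+1}\sum_{i=0}^{n-l}\mathbf 1\Big\{\max_j\frac{|\hat S_{i,l,j}|}{\hat s_{l,j}}\le u\Big\}.
\]
These may be defined arbitrarily if a scale estimate vanishes. Let $F(u)=\P(\max_j|Z_j|/\sigma_j\le u)$.

\begin{theorem}[Block bootstrap consistency]\label{thm:boot}
Under Conditions \ref{c:1} and \ref{c:2}, with probability at least $1-\Psi(p,n)$,
\[
\sup_u|\hat F(u)-F(u)|\le\Psi(p,n)\qquad\text{and}\qquad \max_j\Big|\frac{\hat\omega_j}{\sigma_jn^{H_j}}-1\Big|\le\Psi(p,n).
\]
Moreover, $\hat M=\max_jn|\bar Y_j-\mu_j|/\hat\omega_j$ satisfies $\sup_u|\P(\hat M\le u)-F(u)|\le\Psi(p,n)$.
\end{theorem}

\begin{proposition}[Simultaneous confidence intervals]\label{pr:ci}
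Let $\alpha\in(0,1)$ and $\hat u=\inf\{u:\hat F(u)\ge1-\alpha\}$. With $\Psi(p,n)$ as in Theorem \ref{thm:boot},
\[
\Big|\P\big(|\bar Y_j-\mu_j|\le\hat u\,\hat\omega_j/n\ \text{ for all }j\big)-(1-\alpha)\Big|\le3\Psi(p,n).
\]
\end{proposition}
\begin{proof}
By Theorem \ref{thm:anti}, $F$ is continuous. On the event $\sup|\hat F-F|\le\Psi$ we have
\[
F^{-1}(1-\alpha-\Psi)\le\hat u\le F^{-1}(1-\alpha+\Psi).
\]
Apply the bound for $\hat M$ at these two deterministic points. If $1-\alpha\pm\Psi\notin(0,1)$, the corresponding half of the claim is trivial.
\end{proof}

\begin{corollary}[Covariance matrices]\label{co:cov}
Let $V_{i,s}=\sum_{t\ge0}\langle v_{t,s},\epsilon_{i-t}\rangle$, $1\le s\le p_0$, have covariance matrix $\Sigma$, with $c_0\le\Sigma_{ss}\le C_0$ and all off-diagonal correlations at most $1-c_0$ in absolute value. Suppose that $1/2+\delta\le\beta\le(3-\delta)/4$ and
\[
|v_{t,s}-(t+1)^{-\beta}v_s|\le C_0(t+1)^{-\beta-\delta},\qquad c_0\le|v_s|\le C_0 .
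\]
Then Theorems \ref{thm:anti}--\ref{thm:boot} and Proposition \ref{pr:ci} apply to $Y_{i,(s,s')}=V_{i,s}V_{i,s'}$, with $\mu_{(s,s')}=\Sigma_{ss'}$ and $H=2-2\beta$.
\end{corollary}
\begin{proof}
Standardizing $(V_{i,s},V_{i,s'})$, or $V_{i,s}$ if $s=s'$, changes the coefficients by a bounded matrix. The centered product lies in the second chaos, and $\tau=(v_s\otimes v_{s'}+v_{s'}\otimes v_s)/2$. Hence $|\tau|^2\ge|v_s|^2|v_{s'}|^2/2$, and every entry is of type (N).
\end{proof}

\begin{remark}
For $\beta>3/4$, the entries are of type (C) as soon as their long-run variances are bounded below. The same intervals are therefore valid on both sides of $3/4$. The corollary includes the Toeplitz design with $\beta=0.55$ on which the method of \cite{ZKW} fails.
\end{remark}

\begin{remark}
We have not optimized $a$ and $b$. For covariances with $\beta>3/4$, the explicit rate of \cite{ZKW} is preferable. We do not cover the critical line $q(2\beta-1)=1$, where the known rates are logarithmic even for $p=1$ \cite{BN}. The exponent $\beta_j$ may vary freely with $j$, but a single exponent governs the components of one vector $X_{i,j}$.
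\end{remark}

\section{Anti-Concentration for Hermite Vectors}\label{sec:anti}
A maximum is a convex function of its arguments. When $\mathcal L$ is applied to it, the second-order term is therefore nonnegative and can be discarded. This reduces anti-concentration to a question about one coordinate at a time.

\begin{lemma}[Maxima in Wiener chaos]\label{lm:naz}
Let $F_j$ belong to the Wiener chaos of order $\ell_j\ge1$, $j=1,\dots,p$. For all $u\in\R^p$ and $\eta,\lambda>0$,
\[
\P\Big(0\le\max_j(F_j-u_j)\le\eta\Big)\le\frac\eta\lambda\,\E\max_j\ell_j|F_j|+\sum_{j=1}^p\P\big(\|\D F_j\|_{\mathfrak H}^2<\lambda\big).
\]
\end{lemma}

The last sum is harmless only if the derivative has a very thin lower tail. This fails for $1-g^2$. It holds for a Hermite variable, because every short time interval offers a fresh chance for the derivative to be large.

\begin{lemma}[Lower tail of the derivative]\label{lm:small}
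For a coordinate of type (N) and every integer $L\ge1$,
\[
\P\big(\|\D Z\|_{\mathfrak H}^2<cL^{1-2H}\big)\le e^{-cL}.
\]
\end{lemma}

Both lemmas are proved in Appendix \ref{app:anti}.

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Represent $N$ through a second, independent Brownian motion. A coordinate of type (C) then lies in the first chaos, with $\|\D Z_j\|^2=\sigma_j^2\ge c_0$. A coordinate of type (N) lies in the chaos of order $q_j$. Hypercontractivity with $k=2\vee\log(2p)$ gives $\E\max_j|Z_j|\le C\log^{\bar q/2}(2p)$.

Take $L=\lceil C\log(2p/\eta)\rceil$ and $\lambda=cL^{1-2\bar H}$. By Lemma \ref{lm:small}, the sum in Lemma \ref{lm:naz} is at most $pe^{-cL}\le\eta$, and the bound follows. The vector $(Z,-Z)$ is the limit associated with the functions $(G_j,-G_j)_{j\le p}$, which satisfy the same conditions.
\end{proof}

\section{Limit Theorem over Rectangles}\label{sec:limit}
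Fix a coordinate, and write $S_n[R]=\sum_{i=1}^nR(X_i)$. For $1\le\ell_0\le q_0+1$, call $R$ \emph{admissible of rank $\ell_0$} if $R(X_0)\preceq1$ and its coefficients $J_\ell$ vanish for $\ell<\ell_0$. The first step is a martingale approximation in which all moments grow only polynomially in their order.

\begin{lemma}[Martingale approximation]\label{lm:mart}
Let $R$ be admissible of rank $\ell_0$, and let $\gamma=\ell_0(\beta-1/2)$.
\begin{enumerate}
\item[(a)] $\cP_0R(X_t)\preceq(t+1)^{-1/2-\gamma}$ for $t\ge0$.
\item[(b)] If $\gamma'\le\gamma$ and $\delta/4\le\gamma'\le1/2-\delta/4$, then $\sum_{i=1}^n\E[R(X_i)\mid\cF_{i-t}]\preceq n^{1-\gamma'}$, uniformly in $t\ge0$.
\item[(c)] If $\gamma\ge(1+\delta)/2$, then $D_s[R]=\sum_{t\ge0}\cP_sR(X_{s+t})\preceq1$ and $S_n[R]-\sum_{s=1}^nD_s[R]\preceq n^{(1-\delta)/2}$.
\item[(d)] If $\gamma\ge(1+\delta)/2$ and $\|R(X_0)\|_2\le\kappa\le C$, then $S_n[R]\preceq n^{1/2}(\kappa+n^{-\delta/8})^{\delta/4}$.
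\end{enumerate}
\end{lemma}

Part (c) applies to $R_j$ for $j$ of type (C), with $\ell_0=q_j\vee2$. Expanding covariances in the orthogonal projections $\cP_s$ shows that the series defining $\Gamma$ converges absolutely, and that
\begin{equation}\label{eq:Gamma}
\Gamma_{jj'}=\E\,D_0[R_j]D_0[R_{j'}].
\end{equation}

Next we split time into blocks of length $M=\lceil\sqrt n\rceil$. Let
\[
\Delta_v=W(vM)-W((v-1)M),\qquad \cC=\sigma(\Delta_v:v\in\mathbb Z).
\]
Let $\cF_{x}^{y}$ be generated by the increments of $W$ on $[x,y]$. The coordinates of type (N) are almost $\cC$-measurable.

\begin{lemma}[Hermite approximation]\label{lm:herm}
For a coordinate of type (N) and any $m>0$,
\begin{enumerate}
\item[(a)] $S_n[G]-\cZ(n)\preceq n^{H-\delta/4}$;
\item[(b)] $\cZ(n)-\E[\cZ(n)\mid\cC]\preceq n^H(M/n)^{\delta/4}$;
\item[(c)] $\cZ(n)-\E[\cZ(n)\mid\cF_{-m}^n]\preceq n^H(n/m)^{\delta/4}$.
\end{enumerate}
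\end{lemma}

For type (C), the nonlinear part is almost a sum of blocks that are centered and independent given $\cC$.

\begin{lemma}[Conditionally independent blocks]\label{lm:block}
There are random vectors $\zeta_v\in\R^p$, $1\le v\le n/M$, with the following properties. The vector $\zeta_v$ is $\cF_{(v-1)M}^{vM}$-measurable, the pairs $(\zeta_v,\Delta_v)$ are i.i.d., $\E[\zeta_v\mid\Delta_v]=0$, and $\zeta_{v,j}\preceq M^{1/2}$. For $j$ of type (N), $\zeta_{v,j}=0$. For $j$ of type (C), the vector $V=n^{-1/2}\sum_v\zeta_v$ satisfies
\[
n^{-1/2}S_n[R_j]-V_j\preceq n^{-b}.
\]
\end{lemma}

Lemmas \ref{lm:mart}--\ref{lm:block} are proved in Appendix \ref{app:limit}.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
After replacing $(G_j)$ by $(G_j,-G_j)$, it suffices to treat the sets $\{x\le u\}$, $u\in\R^p$. Infinite endpoints follow by taking limits. Put
\[
Z'_j=n^{-H_j}\cZ_j(n),\qquad U=\E[Z'\mid\cC].
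\]
By Brownian scaling, $Z'$ has the law of $\cZ(1)$.

If all coordinates are of type (N), then Lemma \ref{lm:herm}(a) and \eqref{eq:max} give $|T_n-Z'|_\infty\le Cn^{-\delta/4}\log^a(pn)$ with probability at least $1-1/n$. Theorem \ref{thm:anti} then proves the claim with $b=\delta/4$.

In general, we have
\begin{equation}\label{eq:dec}
T_{n,j}-Z'_j-V_j\preceq n^{-b},\qquad Z_j'-U_j\preceq n^{-b}.
\end{equation}
For type (N) this is Lemma \ref{lm:herm}(a,b). For type (C), the first bound follows from Lemma \ref{lm:block} and, when $q_j=1$, from Lemma \ref{lm:mart}(c) applied to $\langle J_{1,j},\cdot\rangle$, whose martingale differences are $\langle w_j,\epsilon_s\rangle$. The second holds because $Z'_j-U_j$ is Gaussian with variance at most $|w_j|^2M/n$.

Given $\cC$, the $\zeta_v$ are independent and centered, with covariance matrices $\Gamma_v=\E[\zeta_v\zeta_v^\top\mid\Delta_v]$. Let $\hat\Gamma=n^{-1}\sum_v\Gamma_v$. The $\Gamma_v$ are i.i.d.\ with entries $\preceq M$, so \eqref{eq:burk} shows that the entries of $\hat\Gamma-\E\hat\Gamma$ are $\preceq(M/n)^{1/2}$. Also $\E\hat\Gamma=\cov(V)$. By Lemma \ref{lm:block}, Lemma \ref{lm:mart}(c) and \eqref{eq:Gamma}, $|\cov(V)-\Gamma|_\infty\le Cn^{-b}$. Hence
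\begin{equation}\label{eq:Gam}
\E|\hat\Gamma-\Gamma|_\infty\le\Psi(p,n).
\end{equation}

Fix $u$ and $0<\eta\le1$, and let $\Phi$ be the function in \eqref{eq:Phi}. Given $\cC$, let $N_v\sim N(0,\Gamma_v)$ be independent, and put $V'=n^{-1/2}\sum_vN_v$. Note that $N_{v,j}\preceq M^{1/2}$.

Condition on $\cC$, so that $U$ is constant, and replace $\zeta_v$ by $N_v$ one at a time. The terms of first and second order in Taylor's formula cancel. By \eqref{eq:max},
\[
|\E\Phi(U+V)-\E\Phi(U+V')|\le\frac{C\log^2(2p)}{\eta^3n^{3/2}}\sum_v\E\big(|\zeta_v|_\infty^3+|N_v|_\infty^3\big)\le\frac{C\log^a(2p)}{\eta^3}\Big(\frac Mn\Big)^{1/2}.
\]
Given $\cC$, the law of $V'$ is $N(0,\hat\Gamma)$. So \eqref{eq:interp} and \eqref{eq:Gam} give
\[
|\E\Phi(U+V')-\E\Phi(U+N)|\le\eta^{-2}\Psi(p,n).
\]
By \eqref{eq:dec} and \eqref{eq:max}, replacing $T_n$ by $U+V$, or $U+N$ by $Z'+N$, changes the expectation of $\Phi$ by at most $\eta^{-1}\Psi(p,n)$. Since $Z'+N$ has the law of $Z$, we conclude that
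\[
\P(T_n\le u)\le\P(Z\le u+\eta)+\eta^{-3}\Psi(p,n).
\]
Using the function $\Phi$ associated with $u-\eta$ gives, in the same way,
\[
\P(T_n\le u)\ge\P(Z\le u-\eta)-\eta^{-3}\Psi(p,n).
\]
Choose $\eta=n^{-b/4}$, with $b$ the exponent in these two bounds, and apply Theorem \ref{thm:anti}.
\end{proof}

\section{Block Bootstrap}\label{sec:boot}
As in \cite{ZKW}, we replace the block statistics by an $m$-dependent sequence and split it into independent groups. Here $m$ must be much larger than $l$, because a Hermite coordinate depends substantially on noise at distances of order $l$.

\begin{proof}[Proof of Theorem \ref{thm:boot}]
\emph{Step 1: $m$-dependent approximation.} Let $m=\lceil\sqrt{nl}\rceil\ge2l$. Define
\[
\tilde T_j=\begin{cases}l^{-H_j}\E[\cZ_j(l)\mid\cF_{-m}^l],& j\text{ of type (N)},\\ l^{-1/2}\cZ_j(l)+V_j,& j\text{ of type (C)},\end{cases}
\]
where $V$ is now constructed for sample size $l$. The vector $\tilde T$ is $\cF_{-m}^l$-measurable. By Lemma \ref{lm:herm}(a,c) and \eqref{eq:dec},
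\begin{equation}\label{eq:tilde}
T_{l,j}-\tilde T_j\preceq n^{-b}.
\end{equation}
Lemmas \ref{lm:herm}(a) and \ref{lm:mart}(c) give $T_{l,j}\preceq1$, $T_{n,j}\preceq 1$ and $\E T_{l,j}^2=\sigma_j^2+O(n^{-b})$. Hence $\tilde T_j\preceq1$ and $\E\tilde T_j^2=\sigma_j^2+O(n^{-b})$.

Let $\tilde T^{(i)}$ be the same functional of $W$ shifted by $i$. Centering at $\bar Y_j$ changes $l^{-H_j}\hat S_{i,l,j}$ by $(l/n)^{1-H_j}T_{n,j}$, and $1-H_j\ge\delta$. Therefore
\begin{equation}\label{eq:hat}
l^{-H_j}\hat S_{i,l,j}-\tilde T^{(i)}_j\preceq n^{-b}.
\end{equation}

\emph{Step 2: independent groups.} Within each residue class of $i$ modulo $2m$, the $\tilde T^{(i)}$ are i.i.d. By Cauchy--Schwarz, the sizes $n_h$ of the classes in $\{0,\dots,n-l\}$ satisfy
\[
\frac1{n-l+1}\sum_hn_h^{1/2}\le C(m/n)^{1/2}.
\]
Apply \eqref{eq:burk} in each class to $(\tilde T_j^{(i)})^2-\E\tilde T_j^2$. Together with \eqref{eq:hat}, this gives
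\begin{equation}\label{eq:s}
l^{-2H_j}\hat s_{l,j}^2-\sigma_j^2\preceq n^{-b}.
\end{equation}
The same holds with $2l$ in place of $l$. Let $\tilde F$ be the empirical distribution function of $\max_j|\tilde T^{(i)}_j|/\sigma_j$, $0\le i\le n-l$. The Dvoretzky--Kiefer--Wolfowitz inequality, applied in each class, gives
\begin{equation}\label{eq:dkw}
\E\sup_u|\tilde F(u)-\E\tilde F(u)|\le C(m/n)^{1/2}\le Cn^{-b}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:max}, outside an event of probability $C/n$, the left sides of \eqref{eq:tilde}, \eqref{eq:hat} and \eqref{eq:s} are at most $\psi=\Psi(p,n)$ in absolute value for all $i,j$. On the same event we may assume that all $|\tilde T_j^{(i)}|$ and $|T_{n,j}|$ are at most $C\log^a(pn)$. We may also assume that $\psi\log n\le c$, since otherwise the theorem is trivial.

On this event $|\hat H_j-H_j|\le C\psi$, and so
\[
\frac{\hat\omega_j}{\sigma_jn^{H_j}}=\frac{\hat s_{l,j}}{\sigma_jl^{H_j}}\Big(\frac nl\Big)^{\hat H_j-H_j}=1+O(\psi\log n).
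\]
It follows that, for some $\psi'$ of the form $\Psi(p,n)$ and all $u$,
\begin{equation}\label{eq:sand}
\Big|\hat M-\max_j\frac{|T_{n,j}|}{\sigma_j}\Big|\le\psi',\qquad \tilde F(u-\psi')\le\hat F(u)\le\tilde F(u+\psi').
\end{equation}
By Theorem \ref{thm:anti}, $\sup_u|F(u+\psi')-F(u)|\le\Psi(p,n)$. The first part of \eqref{eq:sand} and Theorem \ref{thm:limit} now give the claim on $\hat M$. Likewise, \eqref{eq:tilde} and Theorem \ref{thm:limit} at sample size $l$ give $\sup_u|\E\tilde F(u)-F(u)|\le\Psi(p,n)$. Combine this with \eqref{eq:dkw}, Markov's inequality and the second part of \eqref{eq:sand} to obtain the claim on $\hat F$.
\end{proof}

\appendices
\section{Useful Results}
\subsection{Wiener Chaos}
The following facts are in \cite{Nua,Jan}.
\begin{itemize}
\item For symmetric $f$, $\|I_\ell(f)\|_2^2=\ell!\|f\|^2$, $\mathcal LI_\ell(f)=-\ell I_\ell(f)$, and $\D_xI_\ell(f)=\ell I_{\ell-1}(f(\cdot,x))$.
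\item Let $\Pi$ be the orthogonal projection on a closed subspace of $\mathfrak H$, and let $\mathcal G$ be generated by the Wiener integrals of that subspace. Then $\E[I_\ell(f)\mid\mathcal G]=I_\ell(\Pi^{\otimes\ell}f)$.
\item (Hypercontractivity.) If $U$ lies in the sum of the chaoses of order at most $\ell$, then $\|U\|_k\le(k-1)^{\ell/2}\|U\|_2$ for $k\ge2$.
\item For $U\in\mathbb D^{1,2}$ and $U'\in\mathbb D^{2,2}$, $\E\langle\D U,\D U'\rangle=-\E[U\mathcal LU']$. Moreover $\D U=0$ almost surely on $\{U=0\}$.
\item If $F_1,\dots,F_p$ are multiple integrals and $\chi$ is smooth with bounded first and second derivatives, then
\[
\mathcal L\chi(F)=\sum_j\partial_j\chi(F)\mathcal LF_j+\sum_{j,j'}\partial_{jj'}\chi(F)\langle\D F_j,\D F_{j'}\rangle .
\]
\end{itemize}

\subsection{Moment Inequalities}
By Jensen's inequality, $\preceq$ is preserved under conditional expectation. By Cauchy--Schwarz, $U\preceq\lambda$ and $U'\preceq\lambda'$ imply $UU'\preceq\lambda\lambda'$. For martingale differences $U_i$ and $k\ge2$, Burkholder's inequality \cite{Bur} states that $\|\sum U_i\|_k\le(k-1)\|\sum U_i^2\|_{k/2}^{1/2}$. Hence
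\begin{equation}\label{eq:burk}
U_i\preceq\lambda_i\ \text{ for all }i\quad\Longrightarrow\quad\sum_iU_i\preceq\Big(\sum_i\lambda_i^2\Big)^{1/2}.
\end{equation}
If $U_1,\dots,U_P\preceq\lambda$ are arbitrary random variables, moments of logarithmic order give
\begin{equation}\label{eq:max}
\big\|\max_i|U_i|\big\|_3\le C\lambda\log^a(2P),\qquad \P\big(\max_i|U_i|>C\lambda\log^a(Pn)\big)\le1/n .
\end{equation}
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} implies that the empirical distribution function of $P$ i.i.d.\ variables has expected uniform error at most $CP^{-1/2}$.

\subsection{Smoothing}
By \cite[Appendix A]{CCK13}, for $u\in\R^p$ and $\eta>0$ there is $\Phi\in C^3(\R^p)$ with
\begin{equation}\label{eq:Phi}
\mathbf 1\{x\le u\}\le\Phi(x)\le\mathbf 1\{x\le u+\eta\},\qquad
\sum_{j_1,\dots,j_k}|\partial_{j_1\cdots j_k}\Phi(x)|\le\frac{C\log^{k-1}(2p)}{\eta^k},\quad k=1,2,3.
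\end{equation}
For centered Gaussian vectors $N_1,N_2$, Gaussian interpolation then gives
\begin{equation}\label{eq:interp}
\sup_x|\E\Phi(x+N_1)-\E\Phi(x+N_2)|\le C\eta^{-2}\log(2p)\,|\cov(N_1)-\cov(N_2)|_\infty .
\end{equation}

\section{Proof of Section \ref{sec:anti}}\label{app:anti}
\subsection{Proof of Lemma \ref{lm:naz}}
Let $\chi_\kappa(x)=\kappa^{-1}\log\sum_je^{\kappa(x_j-u_j)}$ and $U_\kappa=\chi_\kappa(F)$. The gradient $\pi=\nabla\chi_\kappa(F)$ is a probability vector. The Hessian of $\chi_\kappa$ and the Gram matrix of the $\D F_j$ are both positive semidefinite. Therefore
\[
\mathcal LU_\kappa\ge-\sum_j\pi_j\ell_jF_j\ge-\max_j\ell_j|F_j| .
\]
For a nondecreasing $g\in C^1(\R;[0,1])$ with bounded derivative, integration by parts gives
\[
\E\big[g'(U_\kappa)\|\D U_\kappa\|^2\big]=-\E[g(U_\kappa)\mathcal LU_\kappa]\le\E\max_j\ell_j|F_j| .
\]

Let $\kappa\to\infty$. Then $U_\kappa\to U=\max_j(F_j-u_j)$, and $\pi$ converges to the uniform law on the maximizing indices. On $\{F_j-u_j=F_{j'}-u_{j'}\}$ we have $\D F_j=\D F_{j'}$ almost surely. So $\D U_\kappa=\sum_j\pi_j\D F_j$ converges almost surely to $\D F_{j^*}$ for a maximizing index $j^*$. Fatou's lemma yields
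\[
\E\big[g'(U)\min_j\|\D F_j\|^2\big]\le\E\max_j\ell_j|F_j| .
\]
For any $\eta'>\eta$ we can choose $g$ with $g'\ge1/\eta'$ on $[0,\eta]$. Restrict the expectation to the event $\min_j\|\D F_j\|^2\ge\lambda$, bound the complementary event by a union bound, and let $\eta'\downarrow\eta$. \qed

\subsection{Proof of Lemma \ref{lm:small}}
If $q=1$, then $\|\D Z\|^2=\sigma^2\ge c$. Assume $q\ge2$. The tensor $\tau$ is built from the range of $B^\top$, which has dimension at most $r$. Hence there is a unit vector $e\in\R^d$ such that the contraction $\tau_e$ of $\tau$ with $e$ satisfies $|\tau_e|\ge c_0/\sqrt r$.

\emph{Step 1: test directions.} Fix a smooth function $\theta\ge0$, supported in $(1/2,1)$, with $\int\theta=1$. Put
\[
h(x)=\frac{\sin\pi\beta}{\pi}\int(x-y)_+^{\beta-1}\theta'(y)\,dy .
\]
Since $\int_y^s(s-x)^{-\beta}(x-y)^{\beta-1}dx=\pi/\sin\pi\beta$, we have
\[
\int(s-x)_+^{-\beta}h(x)\,dx=\theta(s).
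\]
The function $h$ is bounded and vanishes for $x\le0$. Integrating by parts for $x\ge2$ shows that $|h(x)|\le C(1+|x|)^{\beta-2}$, where $2-\beta\ge1+\delta/2$.

For $v=1,\dots,L$, let $h_v(x)=L^{1/2}h(Lx-v+1)$. Then $\int|h_v|\le CL^{-1/2}$ and $\sum_v|h_v(x)|\le CL^{1/2}$. For $g\in L^2(\R)$, Cauchy--Schwarz gives
\[
\sum_v\Big(\int gh_v\Big)^2\le\sum_v\int|h_v|\int g^2|h_v|\le C\int g^2 .
\]
Thus the variables $\Theta_v=\langle\D Z,h_ve\rangle_{\mathfrak H}$ satisfy
\begin{equation}\label{eq:bessel}
\sum_{v=1}^L\Theta_v^2\le C\|\D Z\|^2 .
\end{equation}

\emph{Step 2: each direction is adapted.} By scaling, $\int(s-x)_+^{-\beta}h_v(x)dx=L^{\beta-1/2}\theta(Ls-v+1)$. This function is supported in $E_v=((v-1)/L,v/L]\subset[0,1]$. Fubini's theorem gives $\Theta_v=qI_{q-1}(\tau_eg_v)$, where
\[
g_v(x_1,\dots,x_{q-1})=L^{\beta-1/2}\int\theta(Ls-v+1)\prod_{\ell=1}^{q-1}(s-x_\ell)_+^{-\beta}\,ds .
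\]
The kernel $g_v$ vanishes if some $x_\ell>v/L$. So $\Theta_v$ is $\cF_{v/L}$-measurable.

\emph{Step 3: each direction has a fixed chance of being large.} Given $\cF_{(v-1)/L}$, the variable $\Theta_v$ lies in the sum of the chaoses of order at most $q-1$ of the noise on $E_v$. Its component of order $q-1$ has the deterministic kernel $q\tau_eg_v\mathbf 1_{E_v^{q-1}}$.

Suppose that all $x_\ell$ lie in the first quarter of $E_v$. Then $0<s-x_\ell\le1/L$ on the support of the integrand, so $g_v\ge L^{q\beta-3/2}$. It follows that
\[
\|g_v\mathbf 1_{E_v^{q-1}}\|_{L^2}\ge L^{q\beta-3/2}(4L)^{-(q-1)/2}\ge cL^{-H}.
\]
By orthogonality of the chaoses, $\E[\Theta_v^2\mid\cF_{(v-1)/L}]\ge cL^{-2H}$. By conditional hypercontractivity, the conditional fourth moment is at most $9^{q-1}$ times the square of the conditional second moment. The Paley--Zygmund inequality now gives a constant $c_1>0$ with
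\[
\P\big(|\Theta_v|\ge cL^{-H}\mid\cF_{(v-1)/L}\big)\ge c_1\quad\text{almost surely}.
\]
By Azuma's inequality, at least $c_1L/2$ of these $L$ events occur, except with probability $e^{-c_1^2L/8}$. In that case \eqref{eq:bessel} gives $\|\D Z\|^2\ge cL^{1-2H}$. \qed

\section{Proof of Section \ref{sec:limit}}\label{app:limit}
We first record a contraction bound. Let $R$ be admissible of rank $\ell_0$, and let $\Pi,\mathcal G$ be as in Appendix A. Then
\begin{equation}\label{eq:contr}
\|\Pi f_i\|_{\mathrm{op}}\le\varrho\quad\Longrightarrow\quad\E[R(X_i)\mid\mathcal G]\preceq\varrho^{\ell_0}.
\end{equation}
Indeed, by \eqref{eq:hermite} and hypercontractivity, the component of order $\ell$ has $L^k$ norm at most $C(\sqrt k\varrho)^\ell$. If $\sqrt k\varrho\le1/2$, sum over $\ell\ge\ell_0$. Otherwise use the bound $\|R(X_i)\|_k\le(2\sqrt k\varrho)^{\ell_0}\|R(X_i)\|_k$.

\subsection{Proof of Lemma \ref{lm:mart}}
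(a) Let $g=f_t\mathbf 1_{(-\infty,0]}$ and $g'=f_t\mathbf 1_{(-\infty,-1]}$. Both have operator norm at most $\varrho=C(t+1)^{1/2-\beta}$, and
\[
\|g-g'\|_{\mathrm{op}}\le|A_t|\le C(t+1)^{-1/2}\varrho .
\]
The component of order $\ell$ of $\cP_0R(X_t)$ is $I_\ell((g^{\otimes\ell}-g'^{\otimes\ell})J_\ell)$. By telescoping and hypercontractivity, its $L^k$ norm is at most $C\ell(t+1)^{-1/2}(\sqrt k\varrho)^\ell$. If $\sqrt k\varrho\le1/2$, summing over $\ell\ge\ell_0$ proves the claim. Otherwise $(t+1)^\delta\le C\sqrt k$, so $(t+1)^{1/2+\gamma}\le Ck^a$. The trivial bound $2\|R(X_t)\|_k$ then suffices.

(b) We have $\E[R(X_i)\mid\cF_{i-t}]=\sum_{s\le i-t}\cP_sR(X_i)$. Collect the terms with the same $s$. By (a), the resulting martingale difference is $\preceq n^{1/2-\gamma'}$ for $|s|\le n$, and $\preceq n|s|^{-1/2-\gamma'}$ for $s<-n$. The squares of these bounds sum to at most $Cn^{2-2\gamma'}$. Apply \eqref{eq:burk}.

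(c) By (a), $\cP_0R(X_t)\preceq(t+1)^{-1-\delta/2}$, which is summable. Moreover,
\[
S_n[R]-\sum_{s=1}^nD_s[R]=\sum_{s\le0}\sum_{i=1}^n\cP_sR(X_i)-\sum_{s=1}^n\sum_{i>n}\cP_sR(X_i).
\]
The term with index $s\le0$ is $\preceq\min\{(1-s)^{-\delta/2},\,n(1-s)^{-1-\delta/2}\}$. The term with index $1\le s\le n$ is $\preceq(n-s+1)^{-\delta/2}$. The squares of these bounds sum to at most $Cn^{1-\delta}$. Apply \eqref{eq:burk}.

(d) Write $S_n[R]=\sum_{t\ge0}Q_t$, where $Q_t=\sum_{i=1}^n\cP_{i-t}R(X_i)$ is a sum of martingale differences. By (a) and \eqref{eq:burk}, $Q_t\preceq n^{1/2}(t+1)^{-1-\delta/2}$. For a second bound, note that
\[
(\cP_{i-t}R(X_i))^2\le2\E[R^2(X_i)\mid\cF_{i-t}]+2\E[R^2(X_i)\mid\cF_{i-t-1}].
\]
The function $R^2-\E R^2(X_0)$ is admissible of rank $1$. By (b) with $\gamma'=\delta/4$, the sum of these squares over $i$ is $\preceq n\kappa^2+n^{1-\delta/4}$. Burkholder's inequality therefore gives $Q_t\preceq n^{1/2}\kappa'$, with $\kappa'=\kappa+n^{-\delta/8}$. Use this bound for $t<\lceil\kappa'^{-1/2}\rceil$, and the first bound for the remaining $t$. \qed

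\subsection{Proof of Lemma \ref{lm:herm}}
Put $\varphi_s(x)=(s-x)_+^{-\beta}B^\top$, so that $\cZ(n)=I_q(\int_0^n\varphi_s^{\otimes q}J_q\,ds)$. Note that $|B|\le C_0$. Let $\lambda>0$ and $\iota\in\{\delta/4,-\delta/4\}$. Suppose that the matrices $g_s(x)$ satisfy
\begin{equation}\label{eq:ker}
|g_s(x)-\varphi_s(x)|\le C|s-x|^{-\beta}\min\{1,(\lambda/|s-x|)^\iota\},\qquad 0<s\le n,\ x\in\R .
\end{equation}
We claim that
\begin{equation}\label{eq:ker2}
I_q\Big(\int_0^ng_s^{\otimes q}J_q\,ds\Big)-\cZ(n)\preceq n^H(\lambda/n)^\iota .
\end{equation}

By telescoping, the difference of the two kernels is bounded pointwise by $q$ terms. Up to a permutation of the variables, each equals
\[
C\lambda^\iota\int_0^n|s-x_1|^{-\beta-\iota}\prod_{\ell=2}^q|s-x_\ell|^{-\beta}\,ds .
\]
For $1/2<\beta'<1$ we have $\int|s-x|^{-\beta'}|s'-x|^{-\beta'}dx=C_{\beta'}|s-s'|^{1-2\beta'}$. Both $\beta$ and $\beta+\iota$ lie in $[1/2+3\delta/4,1-\delta/4]$, and $q(2\beta-1)+2\iota\le1-\delta/2$. Each term therefore has squared $L^2$ norm at most
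\[
C\lambda^{2\iota}\int_0^n\!\!\int_0^n|s-s'|^{-q(2\beta-1)-2\iota}\,ds\,ds'\le C\lambda^{2\iota}n^{2H-2\iota}.
\]
Hypercontractivity now gives \eqref{eq:ker2}.

(a) Let $G^{(q)}$ be the component of $G$ of order $q$. The function $G-G^{(q)}$ is admissible of rank $q+1$. Lemma \ref{lm:mart}(b), with $t=0$ and $\gamma'=q(\beta-1/2)+\delta/4$, gives $S_n[G-G^{(q)}]\preceq n^{H-\delta/4}$.

Next, $S_n[G^{(q)}]$ is the integral in \eqref{eq:ker2} with $g_s=f_{\lceil s\rceil}$. This choice satisfies \eqref{eq:ker} with $\lambda=1$ and $\iota=\delta/4$. For $s-x\ge2$ this follows from Condition \ref{c:2}(N). For $|s-x|<2$ it follows from $|A_t|\le C_0$. For $s-x\le-2$ both functions vanish.

(b) The conditional expectation corresponds to letting $g_s(x)$ be the average of $\varphi_s$ over the cell $((v-1)M,vM]$ that contains $x$. If $|s-x|\ge2M$, the mean value theorem gives $|g_s(x)-\varphi_s(x)|\le CM|s-x|^{-\beta-1}$. If $|s-x|<2M$, then $|g_s(x)|\le CM^{-\beta}\le C|s-x|^{-\beta}$. So \eqref{eq:ker} holds with $\lambda=M$ and $\iota=\delta/4$.

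(c) Here $g_s=\varphi_s\mathbf 1_{[-m,n]}$, which differs from $\varphi_s$ only where $s-x\ge m$. So \eqref{eq:ker} holds with $\lambda=m$ and $\iota=-\delta/4$. \qed

\subsection{Proof of Lemma \ref{lm:block}}
Fix a coordinate of type (C). The function $R=R_j$ is admissible of rank $\ell_0=q\vee2$, and $\ell_0(\beta-1/2)\ge(1+\delta)/2$.

\emph{Step 1: smoothing.} Let $\vartheta=n^{-\delta/2}$. With $\xi$ standard Gaussian, define
\[
\bar R(x)=\E R\big((1-\vartheta)x+\sqrt{1-(1-\vartheta)^2}\,\xi\big).
\]
This operation contracts every $L^k$ norm and multiplies $J_\ell$ by $(1-\vartheta)^\ell$. Thus $\bar R$ and $R-\bar R$ are admissible of rank $\ell_0$. Condition \ref{c:2}(C) and Jensen's inequality give $\|(R-\bar R)(X_0)\|_2\le C\vartheta^\delta$. Writing $D_s=D_s[\bar R]$, we get from Lemma \ref{lm:mart}(c,d) that
\begin{equation}\label{eq:b1}
S_n[R]-\sum_{s=1}^nD_s\preceq n^{1/2-b}.
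\end{equation}
Differentiating the Gaussian kernel shows that $|\nabla\bar R(X_0)|\preceq\vartheta^{-1/2}$.

\emph{Step 2: truncating the martingale differences.} Let $s=(v-1)M+s'$ with $1\le s'\le M$. Let $\mathcal E$ denote conditional expectation given the increments of $W$ after time $(v-1)M$. It commutes with $\cP_s$. Hence $\tilde D_s=\mathcal ED_s=\E[D_s\mid\cF_{(v-1)M}^{vM}]$ is a martingale difference, and
\[
D_s-\tilde D_s=\sum_{t\ge0}\cP_s(1-\mathcal E)\bar R(X_{s+t}).
\]

Write $X_{s+t}=X^{\circ}+O$, where $O$ collects the innovations up to time $(v-1)M$. Then $|O|\preceq s'^{-\delta}$. Let $O'$ be an independent copy of $O$, and let $O_\omega=O\cos\omega+O'\sin\omega$. For each $\omega$, the vector $X^\circ+O_\omega$ is standard Gaussian, and $dO_\omega/d\omega$ has the law of $O$. Integrating the derivative of $\bar R(X^\circ+O_\omega)$ over $[0,\pi/2]$ gives
\[
\bar R(X^\circ+O)-\bar R(X^\circ+O')\preceq\vartheta^{-1/2}s'^{-\delta}.
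\]
Averaging over $O'$ gives the same bound for $(1-\mathcal E)\bar R(X_{s+t})$. With Lemma \ref{lm:mart}(a), the term with index $t$ is
\[
\preceq\min\{(t+1)^{-1-\delta/2},\,\vartheta^{-1/2}s'^{-\delta}\}\le(t+1)^{-1-\delta/8}\big(\vartheta^{-1/2}s'^{-\delta}\big)^{\delta/4}.
\]

Put $\xi_v=\sum_{s=(v-1)M+1}^{vM}\tilde D_s$, so that $\xi_v\preceq M^{1/2}$. Sum the last bound over $t$, apply \eqref{eq:burk}, and use $\vartheta^{-1/2}M^{-\delta}\le n^{-\delta/4}$. The incomplete final block is $\preceq M^{1/2}$. We obtain
\begin{equation}\label{eq:b2}
\sum_{s=1}^nD_s-\sum_{v\le n/M}\xi_v\preceq n^{1/2-b}.
\end{equation}

\emph{Step 3: the conditional means are negligible.} Since $\Delta_1$ is $\cF_0^M$-measurable, $\E[\xi_1\mid\Delta_1]=\E[\sum_{s=1}^MD_s\mid\Delta_1]$. By Lemma \ref{lm:mart}(c), this differs from $\sum_{i=1}^M\E[\bar R(X_i)\mid\Delta_1]$ by a term $\preceq M^{(1-\delta)/2}$.

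Let $\Pi$ project on the functions $e\mathbf 1_{(0,M]}$, $e\in\R^d$. Put $\beta'=1/2+(1+\delta)/(2\ell_0)$. Then $\beta'\le\beta$, and $\beta'\le13/16$ because $\ell_0\ge2$. For $1\le i\le M$,
\[
\|\Pi f_i\|_{\mathrm{op}}\le M^{-1/2}\sum_{t<M}|A_t|\le CM^{1/2-\beta'}.
\]
By \eqref{eq:contr}, $\E[\bar R(X_i)\mid\Delta_1]\preceq M^{-(1+\delta)/2}$. Hence $\E[\xi_v\mid\Delta_v]\preceq M^{(1-\delta)/2}$. These variables are independent and centered, so
\begin{equation}\label{eq:b3}
\sum_{v\le n/M}\E[\xi_v\mid\Delta_v]\preceq n^{1/2}M^{-\delta/2}.
\end{equation}

Set $\zeta_{v,j}=\xi_v-\E[\xi_v\mid\Delta_v]$ for type (C), and $\zeta_{v,j}=0$ for type (N). The pair $(\zeta_v,\Delta_v)$ is a fixed function of the increments of $W$ on the $v$th block, so these pairs are i.i.d. Adding \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3} completes the proof. \qed

\end{document}
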